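\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Classification of 2D integrable lattice equations of Toda type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the nonlinear lattice equations
$$
u_{n,xy}=g(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y})
$$
that have Darboux integrable reductions of arbitrarily large length. Here $g$ is any analytic function that depends on both neighbours $u_{n\pm1}$. The classification has two steps:

\noindent (1) A single site of the lattice determines how $g$ can depend on the derivatives.

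\noindent (2) The interaction of neighbouring sites determines the equation.

\noindent Up to point transformations, the six known lattices are the only ones. This settles the general problem, which had been solved only for special classes of $g$.
\end{abstract}

\section{Introduction}

The subject of this paper is the general lattice equation of Toda type,
\begin{equation}\label{g}
u_{n,xy}=g(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad
\frac{\pd g}{\pd u_{n\pm1}}\not\equiv0 .
\end{equation}
With the notation $\triangle u_n=u_{n+1}-2u_n+u_{n-1}$, the standard integrable examples are three forms of the Toda lattice and three lattices from \cite{SY,Fer}:
\begin{equation}\label{six}
\begin{aligned}
u_{n,xy}&=e^{\triangle u_n}, &
u_{n,xy}&=u_{n,y}\,\triangle u_n,\\
u_{n,xy}&=\triangle e^{u_n}, &
u_{n,xy}&=u_{n,y}\,(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}),\\
u_{n,xy}&=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}},\quad &
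u_{n,xy}&=u_{n,x}u_{n,y}\Big(\frac1{u_n-u_{n-1}}-\frac1{u_{n+1}-u_n}\Big).
\end{aligned}
\end{equation}
All of them have Darboux integrable reductions of every length. Habibullin and Kuznetsova \cite{HK} posed the problem of finding all equations (\ref{g}) with this property.

The existing results concern special classes. Ferapontov, Habibullin, Kuznetsova and Novikov \cite{FHKN} treated the equations
\begin{equation}\label{f}
u_{n,xy}=f\big(u_n,u_{n,x},u_{n,y},(u_{n+1}-u_n)(u_n-u_{n-1}),\triangle u_n\big)
\end{equation}
under the additional requirement that the dispersionless limit has the Einstein--Weyl property. Quasilinear lattices, for which $g$ is affine in each of $u_{n,x}$ and $u_{n,y}$, were classified in \cite{PH,Kuzn,HK}. Necessary conditions for $g$ independent of the derivatives were obtained in \cite{HKS}. The quasilinear list contained a seventh equation, which Garifullin and Habibullin \cite{GH} recently reduced to the last equation in (\ref{six}) by a transformation involving $x$ and $y$. The general problem is recorded as open in \cite{FHKN,HS,GH}.

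We solve it as follows, without using the earlier classifications or a dispersionless limit.

\noindent (1) Darboux integrability produces finite-dimensional spaces of functions that are invariant under certain vector fields. At a single site, Lie's description of algebras of vector fields on a line then restricts the dependence of $g$ on the derivatives (Section \ref{sec:2}).

\noindent (2) Similar spaces are attached to neighbouring sites. Together with a trace identity, they determine $g$ (Sections \ref{sec:3} and \ref{sec:4}).

\subsection{Darboux integrable reductions}

Consider the system
\begin{equation}\label{sys}
\begin{aligned}
u_{1,xy}&=\varphi(x,y,u_2,u_1,u_{1,x},u_{1,y}),\\
u_{n,xy}&=g(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad 1<n<N,\\
u_{N,xy}&=\psi(x,y,u_N,u_{N-1},u_{N,x},u_{N,y}),
\end{aligned}
\end{equation}
and put $u_n^{(k)}=D_x^ku_n$. A $y$-integral is a function $I$ of $x,y$ and finitely many $u_n^{(k)}$ such that $D_yI=0$. Integrals $I_1,\dots,I_N$ of orders $r_1,\dots,r_N$ form a complete set if $\det(\pd I_j/\pd u_n^{(r_j)})\neq0$. The system is Darboux integrable if it has complete sets of $y$-integrals and of $x$-integrals.

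\begin{definition}\label{def}
Lattice (\ref{g}) is integrable if, for arbitrarily large $N$, there are functions $\varphi,\psi$ for which (\ref{sys}) is Darboux integrable.
\end{definition}

The definitions in \cite{FHKN,HS} allow fewer cut-offs, so a lattice integrable in their sense is integrable in ours. As usual, all functions are complex analytic, and $u_{n+1},u_n,u_{n-1}$ range over the same domain. We compute near generic points and extend identities by analytic continuation. A lattice is called \emph{nonlinear} if no substitution $u_n\to\phi(u_n)$ makes $g$ an affine function. Linear lattices are left aside.

\subsection{Summary of the main results}

For a M\"obius transformation $\rho$ put
$$
\Gamma^\rho_n=\frac1{u_n-\rho(u_{n-1})}+\frac1{u_n-\rho^{-1}(u_{n+1})}.
$$

\begin{theorem}\label{T}
A nonlinear lattice (\ref{g}) is integrable if and only if substitutions $u_n\to\phi(u_n)$, rescalings of $x$ and $y$, and the involutions $x\leftrightarrow y$, $n\to-n$ bring it to one of the forms
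\begin{align}
u_{n,xy}&=e^{\triangle u_n}+k,\label{L1}\\
u_{n,xy}&=\triangle e^{u_n},\label{L2}\\
u_{n,xy}&=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}+k,\label{L3}\\
u_{n,xy}&=(\triangle u_n+k)(u_{n,y}-l),\label{L4}\\
u_{n,xy}&=(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}})(u_{n,y}-l),\label{L5}\\
u_{n,xy}&=\Gamma^\rho_n(u_{n,x}-Q)(u_{n,y}-R)+Q'(u_{n,y}-R)+R'u_{n,x}.\label{L6}
\end{align}
Here $k,l$ are constants, and $Q(u_n),R(u_n)$ are polynomials of degree at most two such that the vector fields $Q\pd_u$, $R\pd_u$ commute and are invariant under $\rho$.
\end{theorem}

In particular, integrability forces the lattice to be quasilinear.

\begin{corollary}\label{C}
If substitutions $u_n\to\phi_n(x,y,u_n)$ are also allowed, every nonlinear integrable lattice (\ref{g}) reduces to one of the six equations (\ref{six}).
\end{corollary}

The necessity part of Theorem \ref{T} is proved in Sections \ref{sec:2}--\ref{sec:4}. Section \ref{sec:5} proves the corollary and deduces sufficiency from the known integrability of (\ref{six}).

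\section{Characteristic algebras and invariant spaces of functions}\label{sec:2}

Fix a Darboux integrable system (\ref{sys}) with large $N$. We write $D=D_x$, $p_n=u_{n,x}$, $q_n=u_{n,y}$. At a given site the arguments of $g$ are abbreviated to $(a,u,b,p,q)$, so that $Dq=g$.

Let $L$ be the set of vector fields in the variables $y,u_n^{(k)}$ that annihilate all $D^kI_j$. It is closed under commutators, multiplication by functions and differentiation with respect to parameters. By completeness of the integrals, an element of $L$ is determined by a fixed finite set of its components. Thus $L$ has \emph{finite rank} over the functions. It contains
$$
Y=\pd_y+\sum_{n,k}D^k(q_n)\frac{\pd}{\pd u_n^{(k)}}
$$
for all values of the parameters $q_n$. This is the easy half of Shabat's criterion in terms of characteristic algebras, see \cite{SY81,HK}.

All sites considered below are far from the ends. The term $\pd_y$ and the end components of $Y$ do not contribute to the commutators we take, and we omit them.

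\subsection{Four lemmas}

\begin{lemma}\label{span}
Let $\mathbf v$ be a finite part of a coordinate system, and let the corresponding partial derivatives belong to $L$. Let $G\in L$. Parameters on which $G$ depends may be included in $\mathbf v$. Denote by $K$ the field of functions independent of $\mathbf v$.

(i) The functions $G(w)$, $w\in K$, span a finite-dimensional space over $K$.

(ii) Let $U$ be a finite-dimensional space over $K$, invariant under $D+\chi$ for some function $\chi$. Suppose that the other coordinates entering $U$ form chains $w,Dw,D^2w,\dots$. If $\chi$ and $D\mathbf v$ do not involve $D^kw$ for $k>l$, then $U$ has a basis that does not involve $D^kw$ for $k\ge l$. One basis serves for all the chains.
\end{lemma}

\begin{proof}
(i) The $\mathbf v$-derivatives of $G(w)$ are the values on $w$ of the corresponding derivatives of $G$, which lie in $L$. So the Wronskian matrix of the functions $G(w)$ has finite rank.

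(ii) Put $\pd_k=\pd/\pd(D^kw)$. The space $U$ is invariant under $\pd_k$ for large $k$, and $[\pd_{k+1},D+\chi]=\pd_k$ for $k\ge l$. Hence it is invariant under $\pd_k$ for all $k\geq l$. These operators annihilate the basis whose Taylor coefficients at a fixed point $\mathbf v^0$ are in reduced echelon form.
\end{proof}

We shall also use the following construction. Let a finite-dimensional space consist of finite sums of products $\phi_1(\mathbf v_1)\phi_2(\mathbf v_2)$. Suppose it is invariant under $\cD_1+\cD_2$, where $\cD_j$ is a differential operator in $\mathbf v_j$ alone. The functions obtained by fixing $\mathbf v_2$ in all possible ways span a finite-dimensional $\cD_1$-invariant space. We call it the \emph{restriction to} $\mathbf v_1$.

\begin{lemma}\label{lie}
Let $U$ be a finite-dimensional space of functions of one variable, not all constant. Let $\mathfrak v$ be the Lie algebra of vector fields preserving $U$, and assume $\mathfrak v\ne0$. In a suitable coordinate $t$, either $\mathfrak v=\la\pd_t\ra$ and $U$ consists of quasi-polynomials, or $\mathfrak v=\la\pd_t,t\pd_t\ra$ and $U=\la1,t,\dots,t^m\ra$.
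\end{lemma}

\begin{proof}
A field is determined by its action on a nonconstant function, so $\dim\mathfrak v<\infty$. By Lie's theorem \cite{Olver}, $\mathfrak v$ is locally $\la\pd_t\ra$, $\la\pd_t,t\pd_t\ra$ or $\la\pd_t,t\pd_t,t^2\pd_t\ra$. In the last two cases $U=\la1,\dots,t^m\ra$ with $m\geq 1$, and $t^2\pd_t$ does not preserve this space.
\end{proof}

\begin{lemma}\label{sl2}
Let $U'$ be a finite-dimensional space of functions of $(z,t)$, polynomial in $z$. Let it be invariant under $\pd_z$, $z\pd_z$ and
$$
\cD=(F_2z^2+F_1z+F_0)\pd_z+\sum_{k\ge0}z^k\zeta_k ,
$$
where the $\zeta_k$ are vector fields in $t$. Let $U\subset U'$ consist of the functions independent of $z$. Suppose that some $\zeta_k$ with $k\ge1$ is not nilpotent on $U$.

Then $F_2\ne0$, and $\zeta_1$ is nonzero and diagonalisable on $U$, with eigenvalues in $-F_2\mathbb Z_{\ge0}$. The fields $\sum z^k\zeta_k'$ preserving $U'$ are exactly the constant multiples of $\zeta_1$. In particular, $\zeta_0\in\mathbb C\zeta_1$ and $\zeta_k=0$ for $k\ge2$.
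\end{lemma}

\begin{proof}
The space $U'$ is graded by the degree in $z$, and the coefficients of its elements lie in $U$. If a field preserves $U'$, so do its homogeneous components, and those of positive degree are nilpotent. Hence $\zeta_k$ is nilpotent for $k\ge2$, and so $\zeta_1$ is not. For $\cD_1=F_2z^2\pd_z+z\zeta_1$ and $h\in U$ we have
$$
\cD_1^kh=z^k\prod_{l=0}^{k-1}(\zeta_1+lF_2)h .
$$
This vanishes for large $k$, which proves the first assertion.

The field $\zeta_1=[\pd_z,\cD_1]-2F_2z\pd_z$ preserves $U'$. Suppose that a field $z^k\zeta\notin\mathbb C\zeta_1$ does too. Then $\zeta$ preserves $U$ and is nilpotent if $k\ge1$, so we are in the second case of Lemma \ref{lie}. After a shift of $t$ we have $\zeta_1=-\nu F_2t\pd_t$ with $\nu\ge1$. We may take $\zeta=\pd_t$, subtracting a multiple of $\zeta_1$ if $k=0$. But
$$
[\cD_1,z^k\pd_t]=(k+\nu)F_2z^{k+1}\pd_t .
$$
Since $t\in U'$, it follows that $z^j\in U'$ for all $j\ge k$, which is impossible.
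\end{proof}

The next lemma adapts two facts about root systems: the sum of the positive roots has value $2$ on each simple coroot, and a positivity condition characterises Cartan matrices of finite type \cite{Kac}. For exponential systems the link with Cartan matrices goes back to \cite{SY81}.

\begin{lemma}\label{trace}
Let independent vector fields $B_1,B_2,B_3$ generate a Lie algebra of finite rank, and let $[B_n,D]=\beta_nB_n$. Suppose that $B_1\beta_3=B_3\beta_1=0$ and that, modulo the image of $D+\beta_n$,
$$
B_n\beta_n\not\equiv0,\qquad B_n\beta_{n\pm1}\equiv-\tfrac12k_\pm B_n\beta_n ,
$$
where $k_\pm$ are nonnegative integers, not both zero. Then $k_+=k_-=1$.
\end{lemma}

\begin{proof}
Consider the algebra generated over the functions by $B_1,\dots,B_r$, where $r=2$ or $3$. Choose a basis of multiple commutators, taking shorter ones first. Let $\nu_n\geq 1$ be the total number of occurrences of $B_n$ in this basis.

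For a multiple commutator $V$, the Jacobi identity gives $[V,D]=\beta_VV$ modulo shorter commutators. Here $\beta_V$ is the sum of the $\beta_n$ over the letters of $V$. The exterior product $\Omega$ of the basis therefore has Lie derivatives
$$
\mathcal L_D\Omega=-\tau\Omega,\qquad \mathcal L_{B_n}\Omega=d_n\Omega,\qquad \tau=\sum\nu_j\beta_j ,
$$
with some functions $d_n$. The identity $[\mathcal L_{B_n},\mathcal L_D]\Omega=\mathcal L_{\beta_nB_n}\Omega=(\beta_nd_n-B_n\beta_n)\Omega$ reads
$$
B_n\beta_n-B_n\tau=(D+\beta_n)d_n .
$$
Hence
$$
\nu_n=1+\tfrac12k_+\nu_{n+1}+\tfrac12k_-\nu_{n-1},\qquad \nu_0=\nu_{r+1}=0 .
$$

Let $r=2$. One of $\nu_1,\nu_2$ exceeds $1$, so the basis contains a commutator involving both letters. Then both exceed $1$, and $k_\pm\ge1$. Now let $r=3$ and suppose $k_+\ge2$. Then $\nu_1>\nu_2$, $\nu_3>\nu_2/2$ and $\nu_2>\nu_3+\nu_1/2>\nu_2$, a contradiction. The case $k_-\ge2$ is symmetric.
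\end{proof}

\subsection{Conditions at one site}

\begin{proposition}\label{one}
For an integrable lattice there is a change of variable $q=\omega(u,t)$ such that one of the following holds, with $\eta_0,\eta_1$ functions of $(a,u,b,p)$:

(a) $\omega$ is a polynomial in $t$ of degree $m\ge1$, and $Dt=\eta_0+\eta_1t$;

(b) $\omega$ is a quasi-polynomial in $t$ with constant exponents, not all zero, and $Dt=\eta_0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{span} to $Y$ and the parameter $q$. The functions $1,q,Dq,\dots$ span a finite-dimensional space $U$ of functions of $q$, and this space depends on $u$ only. It is invariant under $\cD=p\pd_u+g\pd_q$ for all $a,b,p$, hence under $g_a\pd_q\ne0$.

Choose $t$ as in Lemma \ref{lie}. The field $\cD=p\pd_u+(Dt)\pd_t$ normalises $\mathfrak v$, so $Dt=\eta_0+\eta_1t$. If $\dim\mathfrak v=2$, this is (a).

Let $\dim\mathfrak v=1$. The differences of the fields $\cD/p$ for various $a,b,p$ lie in $\mathfrak v$. So $\eta_1/p$ depends on $u$ only, and a $u$-dependent rescaling of $t$ removes $\eta_1$. Then $\pd_u$ preserves $U$, and the exponents are constant. They are not all zero, since $t\pd_t\notin\mathfrak v$.
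\end{proof}

Thus $Y$ is a quasi-polynomial in $t_n$, and its coefficient at any nonconstant monomial lies in $L$. In case (a) take the monomial $t^m$. In case (b) take $t^le^{\mu t}$, where $\mu$ is any nonzero exponent of $\omega$ and $l$ is maximal. Dividing the coefficient by a function of $u_n$, we get
\begin{equation}\label{B}
B_n=\sum_k(D+\beta_n)^k(1)\frac{\pd}{\pd u_n^{(k)}}\in L,\qquad [B_n,D]=\beta_nB_n .
\end{equation}
Up to a function of $(u,p)$, the function $\beta(a,u,b,p)$ equals $m\eta_1$ in case (a) and $\mu\eta_0$ in case (b).

We call the lattice \emph{strongly coupled} if $\beta$, or its counterpart under $x\leftrightarrow y$, depends on $a$ or $b$. This always happens in case (b). Otherwise we call the lattice \emph{weakly coupled}.

\section{Strongly coupled lattices}\label{sec:3}

We show that these lattices are (\ref{L4})--(\ref{L6}). Using the involutions, we may assume $\beta_a\ne0$.

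\subsection{Dependence on $u_y$}

Let $(a,u,b,p,q)$ refer to the site $n-1$, and put $v=a=u_n$. Let $p_n=\Pi(v;I,u_{n+1},u)$ be the general solution of
$$
\Pi_v=\beta(u_{n+1},v,u,\Pi),
$$
with constant of integration $I$. Regard $I$ as a function of $u_{n+1},u_n,u_{n-1},p_n$. By (\ref{B}), $B_n$ annihilates all $D^kI$. So $B_n=\pd_v$ if we use $v,I,DI,\dots$ as coordinates at the site $n$.

By Lemma \ref{span}, the functions $1,q,Dq,\dots$ span a finite-dimensional space $U'$ of functions of $(v,q)$, and this space depends on $u$ only. For all values of $I,u_{n+1},b,p$ it is invariant under
$$
\cD=p\pd_u+\Pi\pd_v+g(v,u,b,p,q)\pd_q .
$$
Hence it is invariant under $\Pi_I\pd_v$ and $\Pi_{u_{n+1}}\pd_v$. These two fields are linearly independent, because $\Pi_I$ solves $\phi_v=\beta_p\phi$, while $\Pi_{u_{n+1}}$ solves $\phi_v=\beta_p\phi+\beta_a$.

Apply Lemma \ref{lie} to the restriction of $U'$ to $v$. The two fields span $\la\pd_z,z\pd_z\ra$ for some coordinate $z=z(v,u)$, and the elements of $U'$ are polynomial in $z$. Those independent of $z$ form the space $U$ of Proposition \ref{one}. In the coordinates $u,z,t$,
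\begin{equation}\label{F}
\cD=p\pd_u+F\pd_z+\eta\pd_t,\qquad F=pz_u+\Pi z_v,\qquad \eta=Dt .
\end{equation}
Since $g=p\omega_u+\omega_t\eta\in U'$, the function $\eta$ is polynomial in $z$.

The fields $\phi(z)\pd_z+\psi(z,t)\pd_t$ preserving $U'$ form a finite-dimensional algebra, as they are determined by their values on $q$ and $g$. Its projection to the $z$-line contains $\pd_z$ and $z\pd_z$, so it lies in $\la\pd_z,z\pd_z,z^2\pd_z\ra$. The algebra contains $[\pd_z,\cD]$ and $[z\pd_z,\cD]$. Hence $F_z$ and $zF_z-F$ have degree at most two, and $F=F_2z^2+F_1z+F_0$.

Now apply Lemma \ref{sl2} to $[z\pd_z,\cD]$. Its hypothesis holds because $\beta_a\neq0$. In case (b), diagonalisability of $\zeta_1$ excludes polynomial factors from $U$. In case (a) we get $\mathbb C\zeta_1=\mathbb C(t-t_0)\pd_t$. This line is determined by $U'$, so $t_0$ depends on $u$ only, and we may set $t_0=0$. The line is normalised by $\cD$, so $\eta_0=0$. We then replace $t$ by $\ln t$.

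In both cases $U$ is now spanned by exponentials $e^{\mu t}$, the function $\eta$ does not depend on $t$, and
$$
\mu\eta_z=-k(\mu)F_2,\qquad k(\mu)\in\mathbb Z_{\ge0}.
$$
Let $\mu_0$ be the exponent used to define $B_n$, and put $k_-=k(\mu_0)\ge1$.

We next check the hypotheses of Lemma \ref{trace}. From $B_n=z_v\pd_z$ and $[\pd_z,D]=F_z\pd_z$ we get $\beta_n=F_z-D\ln z_v$. Therefore
$$
B_n\beta_n=2F_2z_v-(D+\beta_n)B_n\ln z_v,\qquad B_n\beta_{n-1}=-k_-F_2z_v .
$$
If $\beta_b\ne0$, the same argument at the site $n+1$ gives an integer $k_+\ge1$. Otherwise we put $k_+=0$.

Suppose that $B_n\beta_{n-1}=(D+\beta_n)d$ for some function $d$. Inspection of the highest derivatives gives $d=d(u_n,u_{n-1})$. Then $u_{n+1}$ enters the equation only through $\beta_nd$, so $d=0$, contrary to $\beta_a\ne0$. Thus $B_n\beta_n\not\equiv0$.

Lemma \ref{trace} gives $k_+=k_-=1$. So $\beta_b\neq0$, and every exponent of $U$ is a nonnegative integer multiple of $\mu_0$. In case (a) the exponents are $0,\dots,m$ and $\mu_0=m$. In case (b), $\mu_0$ can be any nonzero exponent. Either way there is only one nonzero exponent. Hence
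\begin{equation}\label{aff}
g=\beta\,(q-R(u))+R'(u)p
\end{equation}
for some function $R$.

\subsection{The coefficient $\beta$}

We have proved that $\pd_z\beta=-F_2$. The left-hand side does not involve $I,u_{n+1}$, and the right-hand side does not involve $b$. So $F_2=F_2(u,p)$. Marking the objects obtained from the site $n+1$ by a tilde, we have
\begin{equation}\label{b0}
\beta=-F_2(u,p)z(a,u)-\tilde F_2(u,p)\tilde z(b,u)+\beta^0(u,p).
\end{equation}

By (\ref{F}), both $z_u$ and $\Pi z_v$ are quadratic in $z$. The first fact is a Riccati equation, so $z(v,u)$ is a M\"obius function of $z(v,u^0)$ for fixed $u^0$. After a substitution $u_n\to\phi(u_n)$, we may assume that $z$ is M\"obius in $v$. Then $\Pi$ is a polynomial in $v$ of degree at most two. The algebra $\la\pd_{\tilde z},\tilde z\pd_{\tilde z}\ra$ is spanned by parametric derivatives of $\Pi\pd_v$, so $\tilde z$ is M\"obius in $v$ as well.

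After a M\"obius substitution that makes the poles finite, we can take $z=1/(v-\rho(u))$ and $\tilde z=1/(v-\tilde\rho(u))$. Then $F_2=\rho'(u)p-\Pi|_{v=\rho(u)}$. Consequently, at a site with neighbours $a,b$, the polynomial $\Pi(v;I,a,b)$ takes a value $\sigma(b)$ at $v=\rho(b)$ and a value $\tilde\sigma(a)$ at $v=\tilde\rho(a)$. Formula (\ref{b0}) becomes
\begin{equation}\label{b1}
\beta=\frac{\sigma(u)-\rho'(u)p}{a-\rho(u)}+\frac{\tilde\sigma(u)-\tilde\rho'(u)p}{b-\tilde\rho(u)}+\beta^0(u,p).
\end{equation}
On the other hand, $\Pi=p$ and $\Pi_v=\beta$ at $v=u$. Unless $\rho$ and $\tilde\rho$ are the same constant, quadratic interpolation gives
\begin{equation}\label{b2}
\beta=\frac{p-\sigma(b)}{u-\rho(b)}+\frac{p-\tilde\sigma(a)}{u-\tilde\rho(a)}-\frac{\sigma(b)-\tilde\sigma(a)}{\rho(b)-\tilde\rho(a)} .
\end{equation}
Comparing the two expressions for $\beta_{ap}$, we obtain
$$
\frac{\rho'(u)}{(a-\rho(u))^2}=\frac{\tilde\rho'(a)}{(u-\tilde\rho(a))^2}.
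$$
Integration in $u$ shows that either $\rho$ and $\tilde\rho$ are both constant, or $\rho$ is M\"obius and $\tilde\rho=\rho^{-1}$.

\medskip
\noindent{\bf Subcase 1:} $\rho$ and $\tilde\rho$ are the same constant. Send it to infinity, so that $z=\tilde z=v$. The leading coefficient of $\Pi$ depends on $b$ only and on $a$ only, so it is a nonzero constant. We rescale $u$ to make it $-1$. Then $\beta=a+b+\beta^0(u,p)$, and $\Pi_{vv}=-2$ reads $\beta^0_u+\beta\beta^0_p=-2$. Hence $\beta^0_p=0$ and
$$
\beta=a-2u+b+k .
$$

\noindent{\bf Subcase 2:} $\rho$ and $\tilde\rho$ are distinct constants. Send them to $\infty$ and $0$, so that $z=v$, $\tilde z=1/v$ and $\Pi=\sigma(b)v^2+Iv+\tilde\sigma(a)$. The two expressions for $\beta$ are now
$$
-\sigma(u)a+\frac{\tilde\sigma(u)}b+\beta^0(u,p)=\sigma(b)u+\frac{p-\tilde\sigma(a)}u .
$$
Differentiation in $a$ gives $\sigma(u)=-k/u$, and differentiation in $b$ then gives $\tilde\sigma(u)=-ku$. So $\beta=p/u+k(a/u-u/b)$ with $k\neq0$. After $u\to e^u$ and a rescaling of $x$,
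$$
\beta=e^{a-u}-e^{u-b}.
$$

\noindent{\bf Subcase 3:} $\rho$ is M\"obius and $\tilde\rho=\rho^{-1}$. Put $\hat b=\rho(b)$, $\hat a=\tilde\rho(a)$. By (\ref{b1}), $\beta_{ab}=0$. So (\ref{b2}) gives
$$
\sigma(b)-\tilde\sigma(a)=(\hat b-\hat a)\big(\phi(\hat b)+\tilde\phi(\hat a)\big)
$$
for some functions $\phi,\tilde\phi$. The mixed derivative of this identity shows that $\phi'=\tilde\phi'$ is constant. Hence $\sigma(b)=Q(\hat b)$ and $\tilde\sigma(a)=Q(\hat a)$ for a polynomial $Q$ of degree at most two. As $\Pi-Q$ vanishes at $\hat a$ and $\hat b$, we get
$$
\beta=Q'(u)+(p-Q(u))\Gamma^\rho .
$$
Comparison of the residue at $a=\rho(u)$ with (\ref{b1}) gives $Q(\rho(u))=\rho'(u)Q(u)$. Thus $Q\pd_u$ is $\rho$-invariant.

\subsection{The function $R$}

By (\ref{aff}), the value of $Y$ at $q_n=R(u_n)$ is the field $Z=\sum D^k(R(u_n))\,\pd/\pd u_n^{(k)}$, which commutes with $D$. All the fields $\ad_Z^kB_n$ act at the site $n$ only. Let the first $r$ of them form a basis of their span, with exterior product $\Omega$. As in Lemma \ref{trace}, we have $\mathcal L_D\Omega=-r\beta_n\Omega$ and $\mathcal L_Z\Omega=d\,\Omega$ for some function $d$. Hence $rZ\beta_n=-Dd$. Since $Z\beta$ depends on $a,u,b,p$ only, it follows that
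$$
Z\beta=\psi(u)p .
$$
In particular, $Z\beta$ does not depend on $a$.

In Subcase 1, $Z\beta=R(a)-2R(u)+R(b)$, so $R$ is constant and we obtain (\ref{L4}). In Subcase 2, the function $e^{a-u}(R(a)-R(u))$ does not depend on $a$. So $R$ is again constant, and we obtain (\ref{L5}).

In Subcase 3,
$$
Z\beta=Q''R+(R'p-Q'R)\Gamma^\rho+(p-Q)Z\Gamma^\rho .
$$
Setting $p=Q$ gives $R'Q=Q'R$. Next put $\hat R(\hat a)=\tilde\rho'(a)R(a)$. The terms of the coefficient of $p$ that involve $a$ are
$$
\frac{\hat R(\hat a)-R(u)-R'(u)(\hat a-u)}{(\hat a-u)^2},
$$
and this expression must depend on $u$ only. So $\hat R$ is a polynomial of degree at most two, and $\hat R=R$. Thus $R\pd_u$ is $\rho$-invariant, and we obtain (\ref{L6}).

\section{Weakly coupled lattices}\label{sec:4}

We show that these lattices are either linear or one of (\ref{L1})--(\ref{L3}).

Case (a) of Proposition \ref{one} holds in both directions. So $q=\omega(u,t)$ and $p=\pi(u,s)$ are polynomials of degrees $m$ and $\bar m$ in $t$ and $s$. We have $D_xt=\eta=\eta_0+\eta_1t$ and $D_ys=\bar\eta=\bar\eta_0+\bar\eta_1s$, where $\eta_1,\bar\eta_1$ do not involve $a,b$. Moreover,
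\begin{equation}\label{two}
g=\pi\omega_u+\omega_t\eta=\omega\pi_u+\pi_s\bar\eta .
\end{equation}
A bar will always denote the counterpart under $x\leftrightarrow y$.

By (\ref{two}), $\eta$ is a polynomial in $s$ of degree at most $\bar m$, and its coefficient at $s^{\bar m}$ does not involve $a,b$. A $u$-dependent affine change of $t$ removes this coefficient. In the same way we arrange $\deg_t\bar\eta<m$. The terms $s^{\bar m}t^m$ in (\ref{two}) then show that the leading coefficients of $\pi$ and $\omega$ are proportional. We make both equal to $1$ by a substitution $u\to\phi(u)$ and a rescaling of $t$. The coefficients at $t^m$ and $s^{\bar m}$ now give
$$
m\eta_1=\pi_u,\qquad \bar m\bar\eta_1=\omega_u .
$$

Write the coefficient of $\bar\eta$ at $t^{m-1}$ as
$$
h=f(a,u,b)+\kappa(u)s .
$$
Thus $\kappa$ is the coefficient of $\omega_u/\bar m$ at $t^{m-1}$. In the identity $g_a=\omega_t\eta_a=\pi_s\bar\eta_a$, the function $\eta_a$ is independent of $t$, and $\bar\eta_a$ is independent of $s$. Hence $g_a=f_a\pi_s\omega_t/m$ and $f_a/m=\bar f_a/\bar m\ne0$. The same holds for $b$.

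We use the coordinates $u_n$ and $s_n^{(k)}=D^ks_n$. In them $Y(u_n)=\omega(u_n,t_n)$ and $Y(s_n^{(k)})=D^k\bar\eta_n$. The coefficient of $Y$ at $t_n^m$ is $\pd/\pd u_n$, which therefore lies in $L$. Put
$$
G_n=\sum_k\big(D+\gamma\pi_u(u_n,s_n)\big)^k(h_n)\frac{\pd}{\pd s_n^{(k)}},\qquad \gamma=\frac{m-1}m,\qquad G=\sum_nG_n .
$$
The coefficients at $t_n^{m-1}$ show that $G\in L$, and that \emph{each $G_n$ lies in $L$ if $m\ge2$}.

By Lemma \ref{span}, the functions $G(s_n^{(k)})$ span a finite-dimensional space of functions of $(a,u,b)$ that does not depend on the other coordinates. For all $s_n,s_{n\pm1}$ it is invariant under
$$
\pi(a,s_{n+1})\pd_a+\pi(b,s_{n-1})\pd_b+\pi(u,s_n)\pd_u+\gamma\pi_u(u,s_n).
$$
The leading coefficients in $s_{n+1},s_n,s_{n-1}$ give invariance under $\pd_a,\pd_u,\pd_b$. So $f$ and $\kappa$ are quasi-polynomials. By Lemma \ref{lie}, applied to the restriction to $a$, the fields $\pi(u,s)\pd_u$ span an algebra of dimension at most two that contains $\pd_u$. There are two possibilities.

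\smallskip
\noindent (I) $\pi_u=0$.

\noindent (II) For $z=u$ or for some $z=e^{\lambda u}$, we have $\pi\pd_u=(A_0(s)+A_1(s)z)\pd_z$, where $A_0,A_1$ are linearly independent polynomials. If $z=e^{\lambda u}$, then $\deg A_1=\bar m$.
\smallskip

In case (II), the restrictions to $a$, $u$ and $b$ show that $z'(u)^{-\gamma}h$ is a polynomial in $z(a),z(u),z(b)$. Indeed, multiplication by $z'(u)^{-\gamma}$ turns $\pi\pd_u+\gamma\pi_u$ into $A_0\pd_z+A_1(z\pd_z+\gamma)$.

\subsection{Root fields}

By a \emph{root field} we mean an element of $L$ of the form
$$
E=\sum_{n,k}(D+\beta)^k(\xi_n)\frac{\pd}{\pd s_n^{(k)}},\qquad \beta=\sum_n\alpha_n\theta(s_n).
$$
Here $\xi\ne0$ and $\alpha$ are constant vectors with finite support, and $\theta$ is a polynomial. We write $\la\alpha,\xi\ra=\sum\alpha_n\xi_n$, and $e_n$ for the coordinate vectors.

Let $i$ be the leftmost site in the support of $\xi$, and normalise $\xi_i=1$. Put $v=s_i$ and $w_n=s_n-\xi_nv$. Define $I$ by
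$$
Dv=\Pi:=I+\int_0^v\sum_n\alpha_n\theta(w_n+\xi_nv)\,dv .
$$
On functions of the $s_n^{(k)}$ we have $ED=(D+\beta)E$. So $E=\pd_v$ in the coordinates consisting of $v$, the $u_n$, the $D^kI$, and the $D^kw_n$ with $n\neq i$.

Apply Lemma \ref{span} to the functions $G(s_{i-1}^{(k)})$ with $\mathbf v=(v,u_i,u_{i-1},u_{i-2})$, and restrict to $(v,a)=(v,u_i)$. We get a finite-dimensional space $U'$ of functions of $(v,a)$, polynomial in $v$. It contains $h$, regarded as a function of $a$. For all $I$ and $w_n$ it is invariant under
\begin{equation}\label{Dv}
\cD=\Pi\pd_v+\pi(a,v)\pd_a ,
\end{equation}
and hence under $\pd_v$. We shall use the following fact, familiar from the theory of quasi-exactly solvable operators \cite{Tur}.

\begin{lemma}\label{qes}
Let $\Pi(v)$ and $\chi(v)$ be polynomials, with $\chi$ nonconstant. Suppose that $\pd_v$ and $\Pi\pd_v+\chi$ preserve a nonzero finite-dimensional space of polynomials. Then $\deg\chi=1$, $\deg\Pi=2$, and $\chi'=-\frac M2\Pi''$ for an integer $M\ge1$.
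\end{lemma}

\begin{proof}
The space is $\la1,\dots,v^M\ra$. It contains $\chi$, so $M\geq1$. The top homogeneous part $v^r(c_1v\pd_v+c_0)$ of the operator has $r\ge1$ and annihilates $v^M$. If $r\ge2$, it also annihilates $v^{M-1}$, and so it vanishes. Thus $r=1$ and $c_0=-Mc_1$.
\end{proof}

\subsection{The coefficient $A_1$ is constant}

Suppose that (II) holds with nonconstant $A_1$ in at least one direction. We may assume that it does so for $\pi$, and that $z$ is exponential whenever $\bar z$ is.

The function $z'^{-\gamma}\kappa$ is then constant. If $z=u$, this is because $\omega_u$ does not depend on $u$. If $z=e^{\lambda u}$, then $\kappa$ is either constant or a multiple of $1/\bar z$ with $\bar z$ exponential. In the latter case $\bar z$ is a positive power of $z$, because $f_a$ and $\bar f_a$ are proportional. So $z'^{-\gamma}\kappa$ is both a polynomial in $z$ and a multiple of a nonpositive power of $z$.

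Take the field $G$ if $m=1$, or $z'(u_n)^{-\gamma}G_n$ if $m\ge2$. Commute it with the fields $\pd/\pd z_j$ so as to extract the coefficient of a monomial of top degree. Since $[\pd/\pd z_j,D]=A_1(s_j)\,\pd/\pd z_j$, the result is a root field with $\theta=A_1$ and all $\alpha_n\ge0$.

The corresponding space $U'$ consists of polynomials in $v$ and $z=z(a)$. Let $r\ge1$ be their maximal degree in $z$. The coefficients at $z^r$ form a space invariant under $\pd_v$ and $\Pi\pd_v+rA_1(v)$. By Lemma \ref{qes}, $\deg A_1=1$ and $\la\alpha,\xi\ra=-2r/M<0$. Since $\alpha_i\xi_i\ge0$, we have $\alpha_n\ne0$ for some $n\ne i$. Differentiating (\ref{Dv}) in $w_n$, we see that $v\pd_v$ preserves $U'$.

Lemma \ref{sl2} now applies to $\cD=\Pi\pd_v+(A_0(v)+A_1(v)z)\pd_z$, with $(v,z)$ in place of $(z,t)$. It shows that $A_0$ is a constant multiple of $A_1$. This contradicts (II).

We conclude that
$$
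\pi=A(s)+cu,\qquad \omega=\bar A(t)+\bar cu ,
$$
with constants $c,\bar c$. In particular, $\kappa$ is constant. The terms $s^{\bar m-1}t^{m-1}$ in (\ref{two}) show that $\bar mf-m\bar f$ is a polynomial in $u$. So $f$ is a polynomial if and only if $\bar f$ is.

\subsection{Exponential case}

Suppose that $f$ is not a polynomial. We show that the lattice is one of (\ref{L1})--(\ref{L3}).

In this case (I) holds in both directions, so $c=\bar c=\kappa=0$. Let $e^{\la\alpha,u\ra}$, $\alpha\ne0$, be an exponential occurring in the vector $\mathbf f=(f_n)$. Let $\xi$ be the vector coefficient at a top-degree monomial of its polynomial factor. A suitable polynomial in the operators $\ad\,\pd/\pd u_n$, applied to $G$, isolates $\xi e^{\la\alpha,u\ra}$. Dividing by the exponential gives a root field with $\theta=\pi$.

We first show that $\bar m=1$. Suppose that $f$ contains $e^{\mu a}$ with $\mu\ne0$. In $U'$, the coefficients at $a^le^{\mu a}$ with maximal $l$ form a space invariant under $\pd_v$ and $\Pi\pd_v+\mu\pi(v)$. Lemma \ref{qes} gives $\bar m=1$. The case where $f$ contains $e^{\mu b}$ is symmetric.

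It remains to exclude the case where $f$ is polynomial in $a$ and $b$. Then $\xi=e_i$ and $\alpha=\alpha_ie_i$, and the coefficient of $\cD^kh$ at $v^{k\bar m}$ is
$$
\prod_{l=0}^{k-1}\Big(\pd_a+\frac{l\bar m\alpha_i}{\bar m+1}\Big)h .
$$
It is nonzero for all $k$, since $h$ is a nonconstant polynomial in $a$. This contradicts $\dim U'<\infty$.

So $\bar m=1$, and likewise $m=1$. We may take $s=p$, and the lattice is $u_{n,xy}=f_n$.

Fix a root field with data $(\alpha,\xi)$ as above, and put $\pd_\xi=\sum\xi_n\pd/\pd u_n$. The part of $D$ that raises the degree in $v$ is $\frac12\la\alpha,\xi\ra v^2\pd_v+v\pd_\xi$. If $\la\ell,\xi\ra=0$, then $E$ annihilates $D^k\la\ell,p\ra$. By Lemma \ref{span}, the functions $GD^k\la\ell,p\ra=D^k\la\ell,\mathbf f\ra$ have bounded degree in $v$. Their coefficients at $v^k$ give, for large $k$,
\begin{equation}\label{s1}
\prod_{l=0}^{k-1}\Big(\pd_\xi+\frac l2\la\alpha,\xi\ra\Big)\la\ell,\mathbf f\ra=0 .
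\end{equation}
(Related integrality conditions were derived from sequences of commutators in \cite{HKS}.)

Denote the shifts of $\alpha,\xi$ by $n$ sites by $\alpha^n,\xi^n$. Put $\alpha(T)=\sum\alpha_nT^n$ and $\xi(T)=\sum\xi_nT^n$. Then
$$
S(T):=\sum_n\la\alpha^n,\xi\ra T^n=\alpha(T^{-1})\xi(T)\ne0 .
$$
For $n\ne0$ the vector $\xi^n$ is not proportional to $\xi$, so the exponent $\alpha^n$ occurs in some $\la\ell,\mathbf f\ra$ with $\la\ell,\xi\ra=0$. If $\la\alpha,\xi\ra$ were zero, (\ref{s1}) would give $S=0$. Hence we can rescale $\xi$ and $v$ so that $\la\alpha,\xi\ra=2$.

Now $\beta=\la\alpha,p\ra$, and $E$ annihilates all $D^k(D\beta-\beta^2/2)$. The values of $G$ on these functions are $D^k(D-\beta)\la\alpha,\mathbf f\ra$. Their coefficients at $v^{k+1}$ give, for large $k$,
\begin{equation}\label{s2}
(\pd_\xi-2)\prod_{l=1}^{k}(\pd_\xi+l)\,\la\alpha,\mathbf f\ra=0 .
\end{equation}

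By (\ref{s1}) and (\ref{s2}), $\pd_\xi$ acts semisimply on the components of $\mathbf f$, and so do all its shifts. Each polynomial factor in $f$ is therefore annihilated by all $\pd_{\xi^n}$. If such a factor were nonconstant, the support of some $\xi^n$ would meet the set of its variables in exactly one site. So all these factors are constant.

Thus $\mathbf f$ is a sum of terms $\xi'e^{\la\alpha',u\ra}$ with distinct $\alpha'$. Each term satisfies
\begin{equation}\label{rules}
\xi'\notin\mathbb C\xi\ \Rightarrow\ \la\alpha',\xi\ra\in\mathbb Z_{\le0},\qquad\qquad
\la\alpha,\xi'\ra\ne0\ \Rightarrow\ \la\alpha',\xi\ra\in\{2,-1,-2,\dots\}.
\end{equation}

Each site in the support of $\alpha$ is within distance $1$ of each site in the support of $\xi$. Hence $S=2-k_+T-k_-T^{-1}$ with $k_\pm\in\mathbb Z_{\ge0}$. Apply Lemma \ref{trace} to three consecutive shifts of $E$, acting on functions of the $D^kp_n$. The equation $(D+\beta)d=2$ has no solution, as inspection of the highest derivatives shows. So either $S=2$ or $S=2-T-T^{-1}$.

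If $S=2$, then $\alpha$ and $\xi$ are supported at one common site. Since $f_a\ne0$, we can choose $(\alpha,\xi)$ with $S=2-T-T^{-1}$. We claim that every term $(\alpha',\xi')$ with $\alpha'\ne0$, normalised by $\la\alpha',\xi'\ra=2$, is a shift of this one.

Since $S(1)=0$, either $\xi(1)=0$ or $\alpha(1)=0$. In the first case the integers $\la\alpha'^n,\xi\ra$ have sum zero and do not all vanish, so one of them is positive. By (\ref{rules}), after a shift we have $\xi'\in\mathbb C\xi$ and $\la\alpha',\xi\ra=2$, that is, $\xi'=\xi$. In the second case the same follows by exchanging the roles of the two terms.

If $S'=S$, then $\alpha'=\alpha$, as claimed. If $S'=2$, then $\xi=e_i$, $\alpha'=2e_i$ and $\alpha=2e_i-e_{i+1}-e_{i-1}$ for some $i$. In that case $\la\alpha,\xi'^1\ra=-1$ and $\la\alpha'^1,\xi\ra=0$, contrary to (\ref{rules}). This proves the claim.

Up to shifts and scalars, $2-T-T^{-1}$ has three factorisations $\alpha(T^{-1})\xi(T)$. They give
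$$
f_n=k_1e^{\lambda\triangle u_n}+k,\qquad f_n=k_1\triangle e^{\lambda u_n}+k,\qquad
f_n=k_1\big(e^{\lambda(u_{n+1}-u_n)}-e^{\lambda(u_n-u_{n-1})}\big)+k .
$$
In the second case, (\ref{rules}) with $\alpha'=0$ forces $k=0$. After rescalings we obtain (\ref{L1})--(\ref{L3}).

\subsection{Polynomial case}

Let $f$ be a polynomial of degree $d\ge1$. We show that the lattice is linear.

It is convenient to describe a vector field $V$ by the Taylor series $\delta w(x)=\sum V(D^kw)x^k/k!$, where $w=s$ or $w=u$. We call $V$ constant if $\delta w$ does not depend on the coordinates, and affine if it is an affine function of them. We write $\int$ for $\int_0^x dx$, and $e_{nj}$ for the matrix units. Fix a generic point $u^0$, and let $J$ be the Jacobian matrix of $\mathbf f$ there. It is tridiagonal, with $J_{n,n\pm1}\neq0$.

We need two observations. First, a bound on the rank of the algebra generated by given fields is a set of determinantal identities. So it persists under limits of the generators. The second observation is as follows.

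\smallskip
\noindent (N) \emph{Let an algebra of finite rank contain constant fields $\delta w=e_n+O(x)$. Let it also contain finitely many affine fields with linear parts $C\int\cdots\int w+\cdots$, where each $C$ is a matrix with finitely many nonzero entries, and the dots raise the order in $x$ further. Then all sufficiently long products of the matrices $C$ vanish.}
\smallskip

\noindent Otherwise repeated commutators would give nonzero constant fields with arbitrarily high order of vanishing in $x$.

\medskip
\noindent{\bf Subcase 1:} $m\ge2$ or $\bar m\geq2$. We may assume $m\ge2$. Then $\kappa=0$, and $L$ contains the fields
$$
G_n:\ \delta s_n=e^{\gamma cx}f_n(u(x)),\qquad K_n:\ \delta s_n=e^{(\gamma+d)cx}.
$$
The second is obtained from the first by $d$ commutators with the $\pd/\pd u_j$.

Put $u=u^0+\epsilon\tilde u$, replace $x$ by $\epsilon x$, and let $\epsilon\to0$. The fields $K_n$ and $\epsilon^{-1}(G_n-f_n(u^0)K_n)$ tend to
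$$
\delta s_n=1\qquad\text{and}\qquad
\delta s_n=\sum_jJ_{nj}\Big(\tilde u_j(0)+\int A(s_j)\Big)+\mathrm{const}\cdot x .
$$
If $\bar m=1$, the latter fields are affine, with $C=e_{nn}J$. The product $e_{nn}Je_{n+1,n+1}J$ has trace $J_{n,n+1}J_{n+1,n}\ne0$. If $\bar m\ge2$, commute them $\bar m-1$ times with the fields $\delta s_{n\pm1}=1$. This gives affine fields with $C=e_{n,n+1}$ and $C=e_{n+1,n}$. Both outcomes contradict (N).

\medskip
\noindent{\bf Subcase 2:} $m=\bar m=1$. After shifts of $s$ and $t$ the lattice is
$$
(D_x-c)(D_y-\bar c)u_n=f_n .
$$
We must exclude $d\ge2$. The algebra $L$ contains the fields
$$
X_n:\ \delta u=e^{cx}e_n,\qquad Z:\ \delta u=\bar cu+e^{cx}\int e^{-cx}\,\mathbf f(u).
$$
Commuting $Z$ with $d-1$ of the $X_n$ gives affine fields. Their matrices $C$ are the derivatives of order $d-1$ of the Jacobian matrix of $\mathbf f$. They span a nonzero shift-invariant space $\mathcal C$ of tridiagonal matrices.

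Suppose that nonzero entries occur in $\mathcal C$ both above and below the diagonal. Then some $M\in\mathcal C$ has $M_{n,n\pm1}\neq 0$ throughout a prescribed interval. Take a nonzero $C\in\mathcal C$. Let $C'$ be the shift of $C$ whose first nonzero row has the same index as the last nonzero column of $C$. Then $CC'=\xi\otimes\ell$ has rank one. Let $\xi'\otimes\ell'$ be a distant shift of it.

Let $k$ be the distance between the supports of $\ell$ and $\xi'$, and $k'$ the distance between those of $\ell'$ and $\xi$. Each of $\la\ell,M^k\xi'\ra$ and $\la\ell',M^{k'}\xi\ra$ consists of a single nonzero term. So $(\xi\otimes\ell)M^k(\xi'\otimes\ell')M^{k'}$ has nonzero trace, contrary to (N).

Up to $n\to-n$, the matrices in $\mathcal C$ are therefore upper triangular, and by (N) strictly so. This means that the top homogeneous part of $f$ is a multiple of $a^d$. Hence $L$ contains affine fields $V_n$ with $C=e_{n,n+1}$.

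Up to nonzero factors, the constant fields $X_n$, $[V_n,X_{n+1}]$ and $[V_n,[V_{n+1},X_{n+2}]]$ have the form $\delta u=(x^k+\cdots)e_n$ with $k=0,1,2$. Subtracting combinations of such fields, we may assume that at $u(x)\equiv u^0$ the field $V_n$, and the components of $Z$ near the site $n$, are $O(x^3)$.

Put $u=u^0+\epsilon w$ and replace $x$ by $\epsilon^2x$. Near the site $n$ we get
$$
Z:\ \delta w=\bar cw+\epsilon^2J\int w+O(\epsilon^3),\qquad
V_n:\ \delta w=\epsilon^2e_{n,n+1}\int w+\epsilon^4\Lambda w+O(\epsilon^5),
$$
where $\Lambda$ is a linear operator. The field $\delta w=\bar cw$ commutes with all linear fields. So $\epsilon^{-4}[V_n,Z]$ tends to the field $\delta w=[J,e_{n,n+1}]\int\!\!\int w$, while $\epsilon X_j$ tends to $\delta w=e_j$. The matrix $[J,e_{n,n+1}]$ is upper triangular and has the nonzero diagonal entries $\pm J_{n+1,n}$. This contradicts (N).

Thus $d=1$, and the lattice is linear. This completes the proof of necessity in Theorem \ref{T}.

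\section{Reduction to the six standard lattices}\label{sec:5}

The substitution $u_n\to u_n+kxy$ removes $k$ from (\ref{L1}) and (\ref{L3}). The substitutions $u_n\to u_n+ly-kn^2/2$ and $u_n\to u_n+ly$ remove the constants from (\ref{L4}) and (\ref{L5}), respectively.

For (\ref{L6}) we extend the substitution of \cite{GH}. Let $\Phi$ be the M\"obius transformation $\exp(xQ\pd_u+yR\pd_u)$, which commutes with $\rho$. Put $M=\rho^n\circ\Phi$ and $u_n=M(v_n)$. Then $\rho(u_{n-1})=M(v_{n-1})$ and $\rho^{-1}(u_{n+1})=M(v_{n+1})$. Therefore
$$
M'^2\,\Gamma^\rho_n(u)=M'\,\Gamma_n^{\rm id}(v)+M'' .
$$
Moreover $u_{n,x}-Q=M'v_{n,x}$, $u_{n,y}-R=M'v_{n,y}$, and
$$
u_{n,xy}=Q'u_{n,y}+R'(u_{n,x}-Q)+M''v_{n,x}v_{n,y}+M'v_{n,xy}.
$$
Since $R'Q=Q'R$, equation (\ref{L6}) becomes $v_{n,xy}=\Gamma_n^{\rm id}(v)\,v_{n,x}v_{n,y}$. This proves Corollary \ref{C}.

Each lattice (\ref{six}) is known to have Darboux integrable reductions (\ref{sys}) of every length, see \cite{HK,HS} and \cite[Sections 2--3]{GH}. Definition \ref{def} is invariant under the substitutions above. Hence all the lattices (\ref{L1})--(\ref{L6}) are integrable, and Theorem \ref{T} is proved.

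\medskip
\noindent{\bf Remark.} Equations (\ref{f}) are symmetric under $u_{n+1}\leftrightarrow u_{n-1}$. The symmetric lattices in Theorem \ref{T} are (\ref{L1}), (\ref{L2}), (\ref{L4}), and (\ref{L6}) with $\rho^2={\rm id}$. The last three normal forms of \cite{FHKN} are (\ref{L6}) with $\rho={\rm id}$ and $Q=R$ equal to $0$, $u$ and $u^2+1$. The family (\ref{L6}) also contains symmetric equations that are not displayed there, for instance
$$
u_{n,xy}=\Gamma_n^{\rm id}\,u_{n,x}(u_{n,y}-u_n)+u_{n,x},\qquad
u_{n,xy}=u_{n,x}u_{n,y}\Big(\frac1{u_n+u_{n-1}}+\frac1{u_n+u_{n+1}}\Big).
$$
They reduce to the last equation in (\ref{six}) by $u_n=e^yv_n$ and $u_n=(-1)^nv_n$, respectively.

\end{document}
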